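\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rank}{rank}
\title{A failure of uniformity for rational points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
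\begin{document}

\begin{abstract}
We exhibit a two-parameter family of surfaces over $\Q$ in which the Zariski closure of the set of rational points has arbitrarily many irreducible components. This answers a question of Poonen negatively for surfaces, over every number field. For curves, Lang's conjecture predicts a positive answer.

Each of our surfaces is a pencil of curves of genus one, and we show that every finite subset of $\Q$ is, up to an affine change of coordinate, exactly the set of soluble fibres of one of them. Faltings' theorem confines the rational points to finitely many fibres. The Green--Tao--Ziegler theorem lets us control a descent on arbitrarily many fibres with only two parameters, and a criterion of Tian, Yuan and Zhang then produces the rational points. The results are unconditional.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Faltings' theorem says that a curve of genus at least two over a number field $K$ has finitely many $K$-points \cite{Fal83}. The uniformity conjecture predicts that their number is bounded in terms of $K$ and the genus; Caporaso, Harris and Mazur deduced it from Lang's conjecture on varieties of general type \cite{CHM97}. An arbitrary variety $Y$ may have infinitely many $K$-points, but their Zariski closure has only finitely many irreducible components. Denote the number of these components by $\nu(Y,K)$. Poonen \cite{Poo12} asked whether, for every morphism $\mathcal Y\to S$ of schemes of finite type over $K$, the numbers $\nu(\mathcal Y_s,K)$ are bounded as $s$ runs through $S(K)$. For families of curves this is equivalent to the uniformity conjecture (see Remark~\ref{rem:curves}). We show that it is false for families of surfaces.

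Our surfaces are fibred in curves of genus one, and we can prescribe which fibres have rational points. Put
\begin{equation}\label{eq:G}
\Theta=\{\pm1,\pm5,\pm7\},\qquad
G(t)=2\prod_{\theta\in\Theta}(t-\theta)=2(t^2-1)(t^2-25)(t^2-49).
\end{equation}

\begin{definition}\label{def:X}
Call a pair $(a,b)\in\Z^2$ \emph{admissible} if $a+b\theta\ne0$ for all $\theta\in\Theta$. For such a pair, let $X_{a,b}$ be the surface
\begin{equation}\label{eq:X}
G(t)\,w^2=G(t)^2u^4+4(a+bt)^2,\qquad w\ne0,
\end{equation}
in the affine space with coordinates $t,u,w$. Let $\Sigma_{a,b}(K)$ be the image of $X_{a,b}(K)$ under the coordinate $t$, and write $\Sigma_{a,b}=\Sigma_{a,b}(\Q)$.
\end{definition}

Admissibility means that $G(t)$ does not vanish on $X_{a,b}$. Differentiating with respect to $w$ shows that the surface is smooth. Its fibre over any $t$ with $G(t)(a+bt)\ne0$ is a geometrically integral affine curve of genus one.

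\begin{maintheorem}\label{thm:main}
Let $A$ be a finite subset of $\Q$. There exist $\lambda\in\Q^\times$, $\mu\in\Q$ and a Zariski dense set of admissible pairs $(a,b)$ for which
\[
\Sigma_{a,b}=\lambda A+\mu
\]
and the fibre of $X_{a,b}$ over each element of this set has infinitely many rational points.
\end{maintheorem}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item Every non-negative integer equals $\nu(X_{a,b},\Q)$ for some admissible pair $(a,b)$.
\item There is a smooth projective family $\mathcal Y\to U$ of geometrically integral surfaces over an open subset $U\subset\A^2_\Q$ such that, for every number field $K$, the numbers $\nu(\mathcal Y_s,K)$ with $s\in U(\Q)$ are unbounded.
\item A single formula, with two existential quantifiers and four rational parameters, defines every finite subset of $\Q$ for suitable values of the parameters.
\end{enumerate}
\end{corollary}
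\noindent
Part~(2) answers Poonen's question for surfaces over every number field. The three parts are deduced from Theorem~\ref{thm:main} in \S\ref{sec:fibres}.

\begin{remark*}
The main question of \cite{Poo12} is whether $\#\mathcal Y_s(K)$ is bounded among those fibres for which it is finite. We do not settle that question: in our examples the set of rational points is empty or infinite.
\end{remark*}

\subsection{Outline of the proof}
For non-zero $c$ and $D$, consider the curves
\begin{equation}\label{eq:curves}
C(c,D)\colon cw^2=c^2u^4+4D^2,\qquad
E_D\colon y^2=x^3-D^2x,\qquad
E'_D\colon y^2=x^3+4D^2x.
\end{equation}
The last two are $2$-isogenous. Under $(x,y)=(cu^2,cuw)$, the rational points of $C(c,D)$ with $u\ne0$ map onto those of $E'_D$ with $x\in c\,\Q^{\times2}$. The fibre of $X_{a,b}$ over $t$ is the locus $w\ne0$ on $C(G(t),a+bt)$.

\textbf{Local conditions} (\S\ref{sec:local}). If this fibre is soluble, an odd prime at which $G(t)$ has odd valuation must divide one of the six integers $a+b\theta$, and must be congruent to $1$ modulo $4$. Hence $t$ comes from a rational point on one of finitely many curves of genus two, and $\Sigma_{a,b}$ is finite.

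\textbf{Rational points} (\S\ref{sec:points}). Let $m\equiv5\pmod8$ be a product of distinct primes congruent to $1$ modulo $4$. We find an integer $e$ such that $C(2m,mer)$ has infinitely many rational points for \emph{every} prime $r$ in a certain residue class (Theorem~\ref{thm:points}). One matrix of Legendre symbols controls both the descent, which leaves $2m$ as the only possible non-trivial square class, and the criterion of Tian, Yuan and Zhang, which shows that the rank is positive.

\textbf{Primes} (\S\ref{sec:primes}). By the Green--Tao--Ziegler theorem, a linear polynomial with prescribed local behaviour can take prime values, up to prescribed factors, at any finite set of rational arguments. As a first application, we move $A$ by an affine map so that all values of $G$ on it have square classes of the form $2m$ above.

\textbf{The soluble fibres} (\S\ref{sec:fibres}). A second application chooses the polynomial $a+bt$. At the points of $\lambda A+\mu$ it takes values $mer$, so those fibres are soluble. At each point of $\Theta$ its only new prime factor is congruent to $3$ modulo $4$. The other candidates for soluble fibres therefore lie in a finite set that is known before $a$ and $b$ are chosen, and we remove each of them by a congruence.

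\subsection{Relation to other works}
Abramovich and Voloch \cite{AV96} extended the conditional uniformity theorem of \cite{CHM97} to varieties all of whose subvarieties are of general type. The finiteness of the set of soluble fibres in a pencil with sufficiently many double fibres is due to Colliot-Th\'el\`ene, Skorobogatov and Swinnerton-Dyer \cite{CSS97}; see also Darmon--Granville \cite{DG95}. Proposition~\ref{prop:finite} is an instance of their argument. Theorem~\ref{thm:main} shows that this finiteness theorem has no uniform version, even for pencils of curves of fixed degree.

In higher dimensions, a negative answer to Poonen's question follows from the recent theorem of Bhargava and Burungale that every recursively enumerable subset of $\Q^r$ is Diophantine \cite[Corollary~1.2]{BB26}. Indeed, equation~(1.3) of their paper, together with Faltings' theorem, already yields a counterexample whose members are threefolds, each a pencil of Kummer surfaces. Kozachinskiy, Pasten and Vidaux \cite[\S2]{KPV26} note other consequences for Zariski closures of rational points. These constructions do not give surfaces, for which the soluble fibres must be curves and no variable is left with which to twist each fibre separately.

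Producing a point on a prescribed torsor by shrinking a Selmer group goes back to Swinnerton-Dyer \cite{SD95}. Two devices in \S\ref{sec:points} are taken from the proof of \cite[Theorem~2.3]{BB26}: inserting auxiliary primes on the edges of a tree to make unknown Legendre symbols irrelevant, and obtaining positive rank from \cite{TYZ17}. We apply them to a torsor under the isogenous curve, with only one prime congruent to $3$ modulo $4$; the sum in the criterion then has a single odd term. Making all shifted factors of a split sextic prime, as in Lemma~\ref{lem:position}, also occurs in \cite[Lemma~5.6]{BB26}. Lemma~\ref{lem:linear} is a form of an approximation statement of Harpaz, Skorobogatov and Wittenberg \cite{HSW14}. Prime values of linear forms were combined with descent by Koymans and Pagano \cite{KP24}.

\subsection*{Notation}
Discrete valuations are normalized to have value group $\Z$. For an odd prime $p$ and a $p$-adic unit $c$, the symbol $[c/p]\in\F_2$ is the Legendre symbol written additively. For $c\equiv1\pmod4$ we put $[c/2]=0$ if $c\equiv1\pmod8$, and $[c/2]=1$ otherwise. The vector with all entries $1$ is $\one$.

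\section{Local conditions on the fibres}\label{sec:local}

We first record two necessary conditions for the solubility of $C(c,D)$, and use them to show that $X_{a,b}$ has only finitely many soluble fibres (Proposition~\ref{prop:finite}).

\begin{lemma}\label{lem:local}
Let $F$ be a finite extension of $\Q_p$, with $p$ odd and with valuation $v$. Let $c,D\in F^\times$, and suppose that $C(c,D)$ has an $F$-point.
\begin{enumerate}
\item If $v(c)\not\equiv v(D)\pmod2$, then $c$ is a square in $F$.
\item If $-1$ is not a square in $F$, then $v(c)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), either $u=0$ or the squares $c^2u^4$ and $4D^2$ have valuations that differ modulo $4$. By Hensel's lemma their sum is a non-zero square, and hence so is $c$. In (2), the form $x^2+y^2$ is anisotropic over the residue field. Thus $(cu^2)^2+(2D)^2$ is non-zero and has even valuation.
\end{proof}

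For a finite set $S$ of finite places of a number field $K$, let $B(K,S)$ be the set of $t\in K\setminus\Theta$ such that $G(t)$ has even valuation at every finite place outside $S$.

\begin{proposition}\label{prop:finite}
Let $K$ be a number field and let $(a,b)$ be admissible.
\begin{enumerate}
\item The set $B(K,S)$ is finite for every $S$.
\item Let $t\in\Sigma_{a,b}(K)$ with $a+bt\ne0$, and let $v\nmid2$ be a finite place at which $v(G(t))$ is odd. Then $v(a+b\theta)>0$ for some $\theta\in\Theta$.
\item The set $\Sigma_{a,b}(K)$ is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
The elements of $K^\times$ with even valuation outside $S$ form finitely many square classes, since the class group is finite and the group of $S$-units is finitely generated. For a representative $\delta$ of each class, the curve $\delta y^2=G(t)$ has genus two. Faltings' theorem gives (1).

For (2), note that $v(t)<0$ would give $v(G(t))=6v(t)$. So $t$ is integral at $v$, and $v(t-\theta)>0$ for some $\theta\in\Theta$. By Lemma~\ref{lem:local}(1), the valuation $v(a+bt)$ is odd. It is therefore positive, because $a$, $b$ and $t$ are integral. It follows that $v(a+b\theta)>0$.

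Let $S$ consist of the places dividing $2\prod_\theta(a+b\theta)$. By (2), every element of $\Sigma_{a,b}(K)$ lies in $B(K,S)$ or is a zero of $a+bt$. This proves (3).
\end{proof}

If $c$ is a square, then $C(c,D)$ is soluble for every $D$. The roots and the leading coefficient of $G$ are chosen so that this case never arises over $\Q$.

\begin{lemma}\label{lem:nonsquare}
For $t\in\Q\setminus\Theta$, the number $G(t)$ is not a square in $\Q$. Consequently $a+bt\ne0$ for every $t\in\Sigma_{a,b}$.
\end{lemma}

\begin{proof}
For $x=2(t^2-25)$ we have $x(x-48)(x+48)=4G(t)$. A non-zero square value of $G$ would thus give a rational point with $y\ne0$ on $E_{48}\cong E_3$. This contradicts the classical fact that $3$ is not a congruent number. Finally, a rational point of $X_{a,b}$ with $a+bt=0$ would satisfy $w^2=G(t)u^4$ and $w\ne0$, making $G(t)$ a non-zero square.
\end{proof}

\section{Rational points in a prescribed square class}\label{sec:points}

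We now turn to the existence of rational points. It is essential for the application that the last prime $r$ below is subject only to a congruence condition.

\begin{theorem}\label{thm:points}
Let $m\equiv5\pmod8$ be a product of distinct primes congruent to $1$ modulo $4$, and let $P$ be a finite set of primes. There exists a product $e$ of distinct primes congruent to $1$ modulo $8$, none dividing $m$ or lying in $P$, with the following property. If $r$ is a prime satisfying
\begin{equation}\label{eq:r}
r\equiv3\pmod8,\qquad r\equiv2e\pmod m,\qquad r\equiv1\pmod e,
\end{equation}
then $C(c,mer)$ has infinitely many rational points for every $c\in2m\,\Q^{\times2}$.
\end{theorem}

For instance, when $m=5$ we may take $e=1$ and $r=3$. The curve $C(10,15)$ contains the point $(u,w)=(1,10)$, which maps to $(10,100)\in E'_{15}(\Q)$.

The proof uses three known results. For a positive squarefree integer $d$, let $g(d)$ be the order of the subgroup of squares in the ideal class group of $\Q(\sqrt{-d})$.

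First, write the discriminant of this field as a product of prime discriminants $q^*$, where $q$ runs through the ramified primes. The \emph{R\'edei matrix} $M(d)$ is the square matrix over $\F_2$, indexed by these primes, with
\[
M(d)_{pq}=[q^*/p]\quad(p\ne q),\qquad M(d)\one=0.
\]
By R\'edei's theorem \cite{Red34} (see \cite[Theorem~3.1]{Ste22}), the $4$-rank of the class group is $\dim\ker M(d)-1$. Thus
\begin{equation}\label{eq:redei}
g(d)\text{ is odd}\quad\Longleftrightarrow\quad\ker M(d)=\{0,\one\}.
\end{equation}

Second, let $n\equiv7\pmod8$ be positive and squarefree. Tian, Yuan and Zhang \cite[Theorem~1.2]{TYZ17} prove that $L(E_n,s)$ has a simple zero at $s=1$ if the integer
\begin{equation}\label{eq:TYZ}
\sum_{\substack{n=d_0d_1\cdots d_l\\ d_i\equiv1\ (\mathrm{mod}\ 8)\text{ for }i>0}}\ \prod_{i=0}^{l}g(d_i)
\end{equation}
is odd. The sum is over unordered factorizations into integers greater than $1$, including the factorization $n=d_0$. In that case $E_n(\Q)$ has rank one, by the theorems of Gross--Zagier and Kolyvagin \cite{GZ86,Kol90}.

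Third, we use descent by $2$-isogeny \cite[Chapter~III]{ST92}. For a curve $y^2=x^3+\beta x$ with $\beta\in\Z\setminus\{0\}$, the square class of $x$ defines a homomorphism from the rational points to $\Q^\times/\Q^{\times2}$, if we send the identity to $1$ and $(0,0)$ to $\beta$. Every class in its image is represented by a squarefree divisor of $\beta$, of either sign. Writing $I_n$ and $I'_n$ for the images attached to $E_n$ and $E'_n$, we have
\begin{equation}\label{eq:rank}
\#I_n\cdot\#I'_n=2^{\,2+\rank E_n(\Q)}.
\end{equation}

In the next lemma, $n\equiv7\pmod8$ is positive and squarefree, and has exactly one prime factor $r\equiv3\pmod4$. Then $M=M(n)$ is indexed by the prime factors of $n$. Since $-1$ is a square modulo each of them except $r$, we have $M_{pq}=[q/p]$ for $p\ne q$, and $M$ is symmetric by quadratic reciprocity. Let $z$ be the vector with entries $z_p=[2/p]$. For a positive divisor $d$ of $n$, let $\one_d$ be the characteristic vector of its set of prime factors. The relation $M\one=0$ gives
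\begin{equation}\label{eq:Md}
(M\one_d)_p=
\begin{cases}
[d/p],&p\nmid d,\\
[(n/d)/p],&p\mid d.
\end{cases}
\end{equation}
The entries of $M\one_d$ sum to zero by symmetry, and those of $z$ sum to zero because $n\equiv7\pmod8$. Hence an equation $M\one_d=\epsilon z$, with $\epsilon\in\F_2$, need only be checked at the primes $p\ne r$.

\begin{lemma}\label{lem:descent}
Suppose that $\ker M=\{0,\one\}$ and that $M\one_m=z$ for a positive divisor $m$ of $n/r$. Then $E'_n(\Q)$ has rank one and $I'_n=\{1,2m\}$.
\end{lemma}

\begin{proof}
\emph{The rank.} Let $d>1$ be a divisor of $n$ with $d\equiv1\pmod8$. Then $r\nmid d$, so all prime factors of $d$ are congruent to $1$ modulo $4$. The discriminant of $\Q(\sqrt{-d})$ is $-4d$, and $2^*=-4$. In the column of $M(d)$ indexed by $2$, the entry at $p\mid d$ is $[-4/p]=0$, and the diagonal entry is $\sum_{p\mid d}[p/2]=[d/2]=0$. So this column vanishes, and $g(d)$ is even by \eqref{eq:redei}. Modulo $2$, the sum \eqref{eq:TYZ} therefore reduces to $g(n)$, which is odd by hypothesis. Thus $E_n(\Q)$ and $E'_n(\Q)$ have rank one.

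\emph{The local conditions.} Let $\beta$ be $-n^2$ or $4n^2$. Let $\delta=2^\epsilon d$, where $\epsilon\in\{0,1\}$ and $d$ is a positive divisor of $n/r$. Suppose that $y^2=x^3+\beta x$ has a rational point with $x\in\delta\,\Q^{\times2}$, so that
\[
\delta w^2=\delta^2u^4+\beta
\]
for some $u\in\Q^\times$ and $w\in\Q$. We claim that
\begin{equation}\label{eq:selmer}
M\one_d=\epsilon z.
\end{equation}
Let $p\ne r$ be a prime factor of $n$. Then $\Q_p$ contains $i=\sqrt{-1}$, and $-4=(1+i)^4$. In either case, therefore, $\beta$ is a square and $-\beta/n^2$ is a fourth power in $\Q_p$.

If $p\nmid d$, the two terms on the right are squares whose valuations differ modulo $4$. Their sum is a non-zero square, so $[\delta/p]=0$. If $p\mid d$, the left side is zero or has odd valuation, whereas the terms on the right have valuations $2+4v_p(u)$ and $2$. This forces $v_p(u)=0$ and $u^4\equiv-\beta/\delta^2\pmod p$. Hence $(n/\delta)^2$ is a fourth power modulo $p$, and $[(n/\delta)/p]=0$ since $-1$ is a square. In view of \eqref{eq:Md}, both cases give $(M\one_d)_p=\epsilon z_p$. This proves the claim.

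\emph{Conclusion.} The matrix $M$ is injective on vectors vanishing at $r$. So \eqref{eq:selmer} implies $d=1$ if $\epsilon=0$, and $d=m$ if $\epsilon=1$.

The group $I_n$ contains $-1$ and $n$, which come from the $2$-torsion. Modulo these two classes, each of its elements is represented by a positive divisor of $n/r$. Thus $I_n=\{\pm1,\pm n\}$, and \eqref{eq:rank} gives $\#I'_n=2$. The non-trivial element of $I'_n$ is represented by a divisor $\delta$ of $2n$ for which $C(\delta,n)$ has a rational point. Then $\delta>0$, and $r\nmid\delta$ by Lemma~\ref{lem:local}(2). Hence $\delta=2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
\emph{The auxiliary primes.} Write $m=p_1\cdots p_k$. By the Chinese remainder theorem and Dirichlet's theorem, we can choose in turn distinct primes $\ell_1,\ldots,\ell_{k-1}\equiv1\pmod8$, not dividing $m$ and outside $P$, such that
\[
[\ell_i/p_j]=1\ \Longleftrightarrow\ j\in\{i,i+1\},\qquad\qquad [\ell_i/\ell_j]=0\quad(j<i).
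\]
Put $e=\ell_1\cdots\ell_{k-1}$. Let $r$ be a prime satisfying \eqref{eq:r}, and put $n=mer$. Then $n\equiv7\pmod8$, and $r$ is its only prime factor congruent to $3$ modulo $4$. We verify the hypotheses of Lemma~\ref{lem:descent}.

\emph{The square class.} By \eqref{eq:Md} and \eqref{eq:r},
\[
(M\one_m)_{p_j}=[er/p_j]=[2e^2/p_j]=z_{p_j},\qquad
(M\one_m)_{\ell_i}=[m/\ell_i]=0=z_{\ell_i}.
\]
Hence $M\one_m=z$.

\emph{The kernel.} Let $\xi\in\ker M$. After adding $\one$ if necessary, we may assume that $\xi_r=0$, and we must show that $\xi=0$. The row of $M$ indexed by $\ell_i$ has non-zero entries exactly at $p_i$ and $p_{i+1}$. So $\xi$ takes a common value $\gamma$ at $p_1,\ldots,p_k$. Since $M$ is symmetric and $m\equiv5\pmod8$,
\[
0=\one_m^{\mathsf T}M\xi=z^{\mathsf T}\xi=\gamma\sum_{j=1}^k[2/p_j]=\gamma.
\]
The row indexed by $p_1$ now gives $\xi_{\ell_1}=0$ when $k>1$, and for $1<j<k$ the row indexed by $p_j$ gives $\xi_{\ell_j}=\xi_{\ell_{j-1}}$. Thus $\xi=0$.

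\emph{Conclusion.} By Lemma~\ref{lem:descent}, the points of $E'_n(\Q)$ with $x\in2m\,\Q^{\times2}$ contain a coset of the infinite group $2E'_n(\Q)$. For any $c\in2m\,\Q^{\times2}$, each of them lifts to a rational point of $C(c,n)$.
\end{proof}

\section{Prime values of a linear polynomial}\label{sec:primes}

To use Theorem~\ref{thm:points} on many fibres at once, we need the two-variable case of the theorem of Green, Tao and Ziegler \cite{GT10,GT12,GTZ12}. Let $L_1,\ldots,L_h\in\Z[x,y]$ have degree one. Suppose that their linear parts are pairwise non-proportional and are all positive at some point of $\R^2$, and that no prime divides $L_1\cdots L_h$ at every point of $\Z^2$. The theorem says that, for large $H$, there are $\gg H^2/(\log H)^h$ points of $\Z^2\cap[-H,H]^2$ at which all the $L_i$ take prime values. A plane curve contains only $O(H)$ integer points in this box, so the points with prime values are Zariski dense.

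\begin{lemma}\label{lem:linear}
Let $T\subset\Q$ be finite, and let $S$ be a finite set of primes containing those that divide the denominators of the elements of $T$. For each $p\in S$, let $D_p\in\Z_p[t]$ have degree at most one and no zero in $T$. For $\tau\in T$, put
\[
s_\tau=\prod_{p\in S}p^{\,v_p(D_p(\tau))}.
\]
Given $k\ge1$, there is a Zariski dense set of pairs $(a,b)\in\Z^2$ such that $D(t)=a+bt$ satisfies
\[
D\equiv D_p\pmod{p^k}\quad(p\in S),\qquad\qquad D(\tau)=s_\tau r_\tau\quad(\tau\in T),
\]
where the $r_\tau$ are distinct primes outside $S$.
\end{lemma}

\begin{proof}
We are free to enlarge $k$. Put $Q=\prod_{p\in S}p^k$, and choose integers $a_0,b_0$ with $a_0+b_0t\equiv D_p\pmod{p^k}$ for all $p\in S$. Set
\[
a=a_0+Qx,\qquad b=b_0+Qy,\qquad L_\tau(x,y)=(a+b\tau)/s_\tau .
\]
The coefficients of $L_\tau$ are integral outside $S$. For large $k$, at every $p\in S$ its constant term is a unit and its other coefficients are divisible by $p$. Thus $L_\tau\in\Z[x,y]$, and its values are prime to $S$. For $p\notin S$, choose $x,y$ with $a\equiv1$ and $b\equiv0\pmod p$; then $p$ divides none of the values $L_\tau(x,y)$.

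The linear part of $L_\tau$ is a positive multiple of $x+\tau y$. These forms are pairwise non-proportional and positive at $(1,0)$. The Green--Tao--Ziegler theorem therefore applies. Removing the finitely many lines $L_\tau=L_{\tau'}$ makes the primes distinct.
\end{proof}

\begin{lemma}\label{lem:position}
Let $A\subset\Q$ have $N$ elements. There exist $\lambda\in\Q^\times$ and $\mu\in\Q$ such that the elements $t_1,\ldots,t_N$ of $\lambda A+\mu$ have the following properties.
\begin{enumerate}
\item For every $i$, we have $v_2(t_i)=-1$.
\item We have $G(t_i)\in2m_i\,\Q^{\times2}$, where $m_1,\ldots,m_N$ are pairwise coprime and each $m_i\equiv5\pmod8$ is a product of six distinct primes congruent to $1$ modulo $4$.
\item If $p\mid m_i$, then $t_1,\ldots,t_N$ are $p$-integral and $t_j\not\equiv t_i\pmod p$ for $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N\ge1$. Choose $\lambda$ so that $\lambda A=\{k_1,\ldots,k_N\}\subset16\Z$. The $6N$ integers $k_i-\theta$, with $\theta\in\Theta$, are then distinct. Apply Lemma~\ref{lem:linear} to this set, with $S=\{2\}$ and $D_2=3+2t$. It gives integers $x\equiv3$ and $y\equiv2\pmod8$ for which the numbers
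\[
p_{i,\theta}=x+(k_i-\theta)y
\]
are distinct primes. Put $\mu=x/y$ and $t_i=k_i+\mu$. Then (1) holds, and
\[
t_i-\theta=\frac{p_{i,\theta}}{y},\qquad G(t_i)=\frac{2m_i}{y^6},\qquad\text{where }m_i=\prod_{\theta\in\Theta}p_{i,\theta}.
\]
We have $p_{i,\theta}\equiv3-2\theta\pmod8$. This is $1$ for $\theta\in\{1,5,-7\}$ and $5$ for $\theta\in\{-1,-5,7\}$, which proves (2).

For (3), let $p=p_{i,\theta}$. If $p$ divided $y$, it would divide $p_{i,-\theta}$. If $p$ divided $t_j-t_i=k_j-k_i$ with $j\ne i$, it would divide $p_{j,\theta}$. Neither is possible, as the primes are distinct.
\end{proof}

\section{The soluble fibres}\label{sec:fibres}

It remains to choose $a$ and $b$. We do so in the proof of Theorem~\ref{thm:main}, after which Corollary~\ref{cor:main} follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$, $\mu$, $t_i$ and $m_i$ as in Lemma~\ref{lem:position}, and put $A'=\{t_1,\ldots,t_N\}$. Let $S_0$ be the set of prime factors of $2m_1\cdots m_N$, and put $B=B(\Q,S_0)$. The set $B$ contains $A'$, is disjoint from $\Theta$, and is finite by Proposition~\ref{prop:finite}(1). Choose a finite set of primes $P\supset S_0$ such that, at every prime outside $P$, the elements of $B\cup\Theta$ are integral and pairwise incongruent.

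\emph{The local data.} Apply Theorem~\ref{thm:points} to $m_1,\ldots,m_N$ in turn, enlarging the excluded set each time. We obtain pairwise coprime integers $e_1,\ldots,e_N$ with no prime factor in $P$. Let $\rho_i$ be an integer satisfying the congruences \eqref{eq:r} for $(m,e)=(m_i,e_i)$; it is prime to $2m_ie_i$.

For $\sigma\in B\setminus A'$, the number $G(\sigma)$ is not a square, by Lemma~\ref{lem:nonsquare}. It is therefore a unit and a non-square at infinitely many primes. Choose such a prime $q_\sigma$ for each $\sigma$, taking these primes distinct, outside $P$, and prime to $e_1\cdots e_N$.

Let $S$ consist of $P$, the prime factors of $e_1\cdots e_N$, and the primes $q_\sigma$. For $p\in S$, define
\begin{equation}\label{eq:Dp}
D_p(t)=
\begin{cases}
7,&p=2,\\
t-t_i+m_ie_i\rho_i,&p\mid m_ie_i,\\
t-\sigma+q_\sigma,&p=q_\sigma,\\
1,&\text{otherwise.}
\end{cases}
\end{equation}
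The cases are disjoint, and each $D_p$ lies in $\Z_p[t]$. Put $T=A'\cup\Theta$. We compute the factors $s_\tau$ of Lemma~\ref{lem:linear}.

By Lemma~\ref{lem:position}(3) and the choice of $P$, the valuation of $D_p(t_i)$ is $1$ if $p\mid m_ie_i$, and is $0$ for all other $p\in S$. Thus $s_{t_i}=m_ie_i$. For $\theta\in\Theta$, the choice of $P$ shows that $D_p(\theta)$ is a unit unless $p$ divides some $m_i$. In that case $D_p(\theta)$ is still non-zero, since $t_i\notin\Z$. Thus $s_\theta$ is a positive integer all of whose prime factors divide $m_1\cdots m_N$. In particular, $s_\theta\equiv1\pmod4$.

Lemma~\ref{lem:linear}, with $k=4$, now gives a Zariski dense set of pairs $(a,b)\in\Z^2$ for which $D(t)=a+bt$ is congruent to $D_p$ modulo $p^4$ for all $p\in S$, and
\[
D(t_i)=m_ie_ir_i,\qquad D(\theta)=s_\theta r_\theta,
\]
with $r_i$ and $r_\theta$ prime. These pairs are admissible. Fix one of them.

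\emph{The fibres over $A'$.} Since $v_2(t_i)=-1$, we have $D(t_i)\equiv7\pmod8$. Together with $m_ie_i\equiv5\pmod8$, this gives $r_i\equiv3\pmod8$. For $p\mid m_ie_i$ we have $D(t_i)\equiv m_ie_i\rho_i\pmod{p^2}$, and so $r_i\equiv\rho_i\pmod p$. Hence $r_i$ satisfies \eqref{eq:r}. By Theorem~\ref{thm:points}, the curve $C(G(t_i),D(t_i))$ has infinitely many rational points. All of them have $w\ne0$, because the right side of its equation is positive.

\emph{The remaining fibres.} Conversely, let $t\in\Sigma_{a,b}$. Then $G(t)\ne0$ by admissibility, and $D(t)\ne0$ by Lemma~\ref{lem:nonsquare}. Let $p$ be an odd prime at which $G(t)$ has odd valuation. By Proposition~\ref{prop:finite}(2), it divides $D(\theta)=s_\theta r_\theta$ for some $\theta\in\Theta$. Lemma~\ref{lem:local}(2) gives $p\equiv1\pmod4$. On the other hand $r_\theta\equiv3\pmod4$, since $D(\theta)\equiv7\pmod8$ and $s_\theta\equiv1\pmod4$. Hence $p$ divides $s_\theta$, and so $p\in S_0$. This shows that $t\in B$.

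Suppose that $t=\sigma\in B\setminus A'$. By \eqref{eq:Dp}, the number $D(\sigma)$ has valuation $1$ at $q_\sigma$, while $G(\sigma)$ is a unit and a non-square there. This contradicts Lemma~\ref{lem:local}(1). Therefore $\Sigma_{a,b}=A'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} to a set $A$ with $N$ elements. The rational points of $X_{a,b}$ lie on $N$ geometrically integral curves and are infinite in number on each. Their closure is the union of these curves, which proves (1).

For (2), regard \eqref{eq:X} as a smooth geometrically integral surface over the field $\Q(a,b)$. By resolution of singularities, it is a dense open subset of a smooth projective surface. Spreading out, we obtain a smooth projective family $\mathcal Y\to U$ with geometrically integral fibres over a non-empty open set $U\subset\A^2_\Q$, such that $X_{a,b}$ is a dense open subset of $\mathcal Y_{(a,b)}$ for all admissible $(a,b)$ in $U$. The density assertion of Theorem~\ref{thm:main} allows us to take our pair in $U$.

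Let $K$ be any number field. By Proposition~\ref{prop:finite}(3), the $K$-points of $\mathcal Y_{(a,b)}$ lie on finitely many fibres of $X_{a,b}$ or on the complement of $X_{a,b}$. Their closure thus has dimension at most one. It contains the closures of the $N$ curves above, which are consequently among its irreducible components. Hence $\nu(\mathcal Y_{(a,b)},K)\ge N$.

For (3), the formula
\[
\exists u\,\exists w\,\Bigl(w\ne0\ \wedge\ G(\lambda t+\mu)\,w^2=G(\lambda t+\mu)^2u^4+4\bigl(a+b(\lambda t+\mu)\bigr)^2\Bigr)
\]
in the free variable $t$ defines $A$ when $a,b,\lambda,\mu$ are as in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:curves}
Dimension two is optimal if and only if the uniformity conjecture holds. Indeed, a positive answer to Poonen's question over $K$ for the family of tricanonically embedded curves of a given genus is exactly that conjecture for this genus. Conversely, consider a family whose fibres have dimension at most one. For the reduced fibres, the number of irreducible components, the number of singular points and the geometric genera are all bounded. A component with infinitely many $K$-points contributes one component to the closure. On a one-dimensional component that is not geometrically irreducible, all $K$-points are singular; the same holds for a component of genus zero with finitely many $K$-points. In genus one, a finite set of smooth $K$-points has size bounded in terms of $K$, by Merel's theorem \cite{Mer96}. Only components of genus at least two remain, and the uniformity conjecture bounds their contribution.
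\end{remark}

\end{document}
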